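\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{One Level at a Time:\\ Short Proofs for Fair and Efficient Online Class Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online class matching, arriving items are assigned to agents who belong to classes, and the matching should be both large (utilitarian social welfare, USW) and nearly free of envy between classes (class envy-freeness, CEF). Borst and Springer proved that for every $\gamma\in[0,1]$ one can achieve $(1-\frac{e^{\gamma-1}}{1+\gamma})$-USW together with $(1-e^{-\gamma})$-CEF for divisible items, or together with $\frac{\gamma}{2}$-CEF for indivisible items.

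We give a simpler proof of this result, for the same algorithms and with the same constants. Each agent receives a level, and all four guarantees follow by counting a vertex cover obtained from the levels. The proof needs no linear program, potential function or marking process. We also give a short proof of the accompanying upper bound for deterministic algorithms and some randomized ones, and show that a step in its original proof fails for general randomized algorithms.
\end{abstract}

\section{Introduction}

A platform that hands out rides or advertising slots must commit to each assignment before it sees the next request. Online bipartite matching models this situation: the agents are given, and each item is matched for good when it arrives. If only the size of the matching matters, the best competitive ratio is $1-1/e$. It is attained by RANKING for indivisible items~\cite{KVV} and by water-filling for divisible ones~\cite{KP}.

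Hosseini, Huang, Igarashi and Shah~\cite{HHIS} divided the agents into classes and added a fairness requirement. A matching is $\alpha$-CEF if every class obtains at least $\alpha$ times what it could obtain by optimally redistributing the items of another class among its own members.

\paragraph{Fairness versus efficiency.}
The first algorithms with constant CEF guaranteed half of the optimal welfare, as any maximal matching does~\cite{HHIS,HJSSS}. Borst and Springer~\cite{BS} passed this barrier with two algorithms, Equal Filling Till Threshold (EFTT) and Hybrid Ranking, which treat the classes equally up to a threshold $\gamma$ and ignore them afterwards. Their analysis has four parts. The two welfare bounds come from primal-dual arguments with a specially chosen piecewise potential. Divisible fairness comes from a weighted double integral. Indivisible fairness comes from a marking process, analyzed through five claims. This suggests a question:

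\begin{quote}
\emph{Is there one elementary argument behind all four guarantees?}
\end{quote}

\subsection{Our Contributions}

We give such an argument. Throughout, let
\[
\delta(\gamma)=1-\frac{e^{\gamma-1}}{1+\gamma}.
\]

\paragraph{1. A short proof of the tradeoff.}
The main result of~\cite{BS} consists of the next two statements. We prove both at full strength and from first principles.

\begin{theorem}[Informal---Divisible Matching]\label{thm:div-informal}
EFTT with any threshold $\gamma\in[0,1]$ is $\delta(\gamma)$-USW and $(1-e^{-\gamma})$-CEF.
\end{theorem}

\begin{theorem}[Informal---Indivisible Matching]\label{thm:ind-informal}
Hybrid Ranking with any threshold $\gamma\in[0,1]$ is $\delta(\gamma)$-USW and $\frac{\gamma}{2}$-CEF.
\end{theorem}

\paragraph{2. The price of fairness by direct counting.}
As a supplement, we revisit the upper bound of~\cite{BS}. The two theorems above do not depend on it.

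\begin{theorem}[Informal---Price of Fairness]
The welfare ratio of a deterministic non-wasteful $\alpha$-CEF algorithm for divisible items is at most $\delta(\alpha)$.
\end{theorem}

Our proof also covers randomized algorithms that are fair in every outcome, or fair with respect to expected bundles. In~\cite{BS} the bound is stated under a weaker notion of randomized fairness. We do not prove that version, and Remark~\ref{rem:gap} shows that the argument given for it has a gap.

\paragraph{Techniques.}
The \emph{level} of an agent is its final load under EFTT, and the critical rank below which it would be matched under Hybrid Ranking. For any $t$, the agents of level at least $t$ and the items liked by the other agents form a vertex cover. Let $F(t)$ be the welfare collected at loads, or ranks, below $t$. The cover contains $F'(t)$ agents, and for $t\ge\gamma$ it contains at most $F(t)$ items, so
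\[
\OPT\le F'(t)+F(t).
\]
This inequality produces the constant $\delta(\gamma)$ directly. At $t=\gamma$ it bounds the deficit $\OPT-F(t)$ by $\OPT/(1+\gamma)$, and between $\gamma$ and $1$ it shrinks the deficit by a further factor $e^{\gamma-1}$. The same cover, restricted to one class, gives both fairness bounds. For Hybrid Ranking we count its items by exchanging two classes in a random order, so no conditional probabilities have to be computed.

\paragraph{Organization.}
Section~\ref{sec:rw} credits the ideas we use, and Section~\ref{sec:prelim} sets up the model and the cover. Sections~\ref{sec:div} and~\ref{sec:ind} treat divisible and indivisible items. Section~\ref{sec:discuss} lists what remains open.

\section{Related Work}\label{sec:rw}

\paragraph{Online Matching.}
Without a threshold, the inequality $\OPT\le F'+F$ is classical in discrete form. It corresponds to the recurrence in Birnbaum and Mathieu's analysis of RANKING~\cite{BM}, and to the counting by load levels used for water-filling~\cite{KP,MSVV}. Critical ranks, and the comparison with a run from which one agent is deleted, are standard tools for RANKING; see Devanur, Jain and Kleinberg~\cite{DJK}. The fraction $\gamma/(1+\gamma)$ that we obtain at the threshold is known as the guarantee of greedy matching on a random sample of one side of the graph~\cite{KMM,GS}. The random triangular instance in Section~\ref{sec:upper} is due to Karp, Vazirani and Vazirani~\cite{KVV}, and Feige~\cite{Feige} reviews its analysis.

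\paragraph{Fair Online Matching.}
Hosseini et al.~\cite{HHIS} obtained $(1-1/e)$-CEF for divisible items. Hajiaghayi et al.~\cite{HJSSS} obtained $\frac12$-CEF for indivisible items with a non-wasteful randomized algorithm, and began the study of the price of fairness in this model.

The closest work is~\cite{BS}, to which the algorithms and the bounds belong, and we know of no other proof of its tradeoff. We keep three of its ideas. The inequality inside Lemma~\ref{lem:div-cef} appears there, following~\cite{HHIS}; our point is that the same reasoning also gives both welfare bounds. The agents in the cover of Lemma~\ref{lem:ind-cef} are essentially its marked agents, and it too uses the symmetry of a random order of the classes; the definition through levels and the exchange argument replace its marking process and estimates. Finally, our hard instance is a smaller version of its two-stage instance, whose first stage comes from~\cite{HJSSS}. No result of these papers is assumed below.

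\section{Preliminaries}\label{sec:prelim}

The agents $N$ are partitioned into known classes $N_1,\dots,N_k$. The items $M$ arrive one by one, and each reveals its \emph{neighbors}, the agents who like it. The graph and the arrival order are fixed in advance by an adversary.

\paragraph{Matchings and valuations.}
A matching puts weights $x_{o,a}\ge0$ on the edges, with total at most $1$ at each item and each agent. The total at an agent is its \emph{load}. For indivisible items the weights are $0$ or $1$. The \emph{bundle} of class $i$ is the vector $y_i$ with $y_i(o)=\sum_{a\in N_i}x_{o,a}$. We write $y(O)=\sum_{o\in O}y(o)$, so the value of class $i$ is $V_i=y_i(M)$.

For $S\subseteq N$ and $y\in[0,1]^M$, let $V_S^*(y)$ be the largest size of a fractional matching that uses only agents of $S$ and at most $y(o)$ of each item $o$. The optimal welfare is $\OPT=V_N^*(\mathbf 1)$. In subscripts we abbreviate $N_i$ to $i$.

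\paragraph{Fairness and efficiency.}
An algorithm is \emph{$\beta$-USW} if $\EE\sum_iV_i\ge\beta\,\OPT$ on every input. It is \emph{$\alpha$-CEF} if $\EE V_i\ge\alpha\,\EE V_i^*(y_j)$ on every input and for all $i,j$. Only $i\ne j$ needs proof, since $V_i^*(y_i)\le V_i$. It is \emph{non-wasteful} if every item is fully assigned unless all its neighbors have load $1$.

\paragraph{Levels.}
Suppose that each agent $a$ has a level $\ell_a\in[0,1]$, possibly random. For $S\subseteq N$ and $t\in[0,1]$, put
\[
f_S(t)=\EE\,\bigl|\{a\in S:\ell_a\ge t\}\bigr|,
\qquad
F_S(t)=\EE\sum_{a\in S}\min(\ell_a,t)=\int_0^t f_S(z)\,dz .
\]
Note that $tf_S(t)\le F_S(t)$. Let $O_S(t)$ be the set of items liked by some $a\in S$ with $\ell_a<t$. Each edge at $S$ has an agent of level at least $t$ or an item of $O_S(t)$, so every (possibly random) $y$ satisfies
\begin{equation}\label{eq:cover}
\EE V_S^*(y)\le f_S(t)+\EE\,y(O_S(t)).
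\end{equation}
Also, for any constant $C$,
\begin{equation}\label{eq:decay}
C\le f_S+F_S\ \text{ on }[s,u]
\quad\Longrightarrow\quad
C-F_S(u)\le e^{s-u}\bigl(C-F_S(s)\bigr),
\end{equation}
because the Lipschitz function $e^t(C-F_S(t))$ has derivative $e^t(C-F_S(t)-f_S(t))\le0$ almost everywhere on $[s,u]$.

\begin{lemma}\label{lem:welfare}
If $\EE|O_N(t)|\le F_N(t)$ for all $t\in[\gamma,1]$, then $F_N(1)\ge\delta(\gamma)\,\OPT$.
\end{lemma}

\begin{proof}
By \eqref{eq:cover}, $\OPT\le f_N+F_N$ on $[\gamma,1]$. In particular $\gamma\,\OPT\le\gamma f_N(\gamma)+\gamma F_N(\gamma)\le(1+\gamma)F_N(\gamma)$. With \eqref{eq:decay} this gives
\[
\OPT-F_N(1)\le e^{\gamma-1}\bigl(\OPT-F_N(\gamma)\bigr)\le\frac{e^{\gamma-1}}{1+\gamma}\,\OPT.\qedhere
\]
\end{proof}

\section{The Price of Fairness for Divisible Items}\label{sec:div}

\subsection{Equal Filling Till Threshold}

We begin with the formal version of Theorem~\ref{thm:div-informal}.

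\begin{theorem}[{\cite[Theorem 4.1]{BS}}]\label{thm:div}
Let $\gamma\in[0,1]$. The deterministic online algorithm EFTT with threshold $\gamma$ is both $\delta(\gamma)$-USW and $(1-e^{-\gamma})$-CEF.
\end{theorem}

EFTT pours each arriving item continuously, until the item is used up or all its neighbors have load $1$. Tied agents share equally.

\paragraph{Phase I.} While some neighbor has load below $\gamma$, the classes containing such a neighbor receive the item at equal rates. Each passes its share to its least loaded neighbors of the item.

\paragraph{Phase II.} After that, the item flows to its least loaded neighbors over all classes.

\medskip
Let $\ell_a$ be the final load of $a$. The \emph{height} of a bit of poured mass is the load of its recipient at that moment. Then $F_S(t)$ is the mass that $S$ receives at heights below $t$, and $F_S(1)$ is the total value of $S$. The next two lemmas prove the theorem.

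\begin{lemma}\label{lem:div-usw}
EFTT is $\delta(\gamma)$-USW.
\end{lemma}

\begin{proof}
Let $t\in[\gamma,1]$. An item of $O_N(t)$ has a neighbor whose load always stays below $t$. So the item is used up, and both phases pour it at heights below $t$. Hence $|O_N(t)|\le F_N(t)$, and Lemma~\ref{lem:welfare} applies.
\end{proof}

\begin{lemma}\label{lem:div-cef}
EFTT is $(1-e^{-\gamma})$-CEF.
\end{lemma}

\begin{proof}
Let $t\in[0,\gamma]$. An item of $O_i(t)$ has a neighbor in class $i$ whose load always stays below $t$. So the item never leaves Phase~I, and class $i$ receives it at least as fast as class $j$, at heights below $t$. Hence $y_j(O_i(t))\le y_i(O_i(t))\le F_i(t)$. By \eqref{eq:cover}, $V_i^*(y_j)\le f_i+F_i$ on $[0,\gamma]$. As $F_i(0)=0$, \eqref{eq:decay} gives $V_i\ge F_i(\gamma)\ge(1-e^{-\gamma})V_i^*(y_j)$.
\end{proof}

\subsection{Impossibility Result}\label{sec:upper}

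\begin{theorem}\label{thm:upper}
Let $\alpha\in(0,1]$, and consider a non-wasteful, possibly randomized, online algorithm for divisible items. Suppose that one of the following holds for all inputs and all $i,j$:
\begin{enumerate}
\item[(a)] $V_i\ge\alpha V_i^*(y_j)$ in every outcome;
\item[(b)] $\EE V_i\ge\alpha V_i^*(\EE y_j)$.
\end{enumerate}
If the algorithm is $\beta$-USW, then $\beta\le\delta(\alpha)=\frac{1+\alpha-e^{\alpha-1}}{1+\alpha}$.
\end{theorem}

\begin{proof}
Take $n$ singleton classes and one class $B$ of $T=\lceil\alpha n\rceil+1$ agents. Let $a_1,\dots,a_n$ be the singletons in a hidden, uniformly random order. First come $T$ items liked by everyone. Then, for $r=n,n-1,\dots,1$, comes an item liked by $a_1,\dots,a_r$. For every order, $\OPT=T+n$.

The first $T$ items are fully assigned. If $B$ gets less than one unit of them, the singletons get more than $T-1\ge\alpha n$. Otherwise each singleton values the bundle of $B$ at $1$, and since the input could end here, each has load at least $\alpha$. Apply this reasoning to every outcome in case~(a), and to the expected matching in case~(b). Either way, the singletons have expected total load at least $\alpha n$ after the first stage.

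Let $m=\lceil e^{\alpha-1}n\rceil$ and $A=\{a_1,\dots,a_m\}$. The set $A$ is independent of the first stage, so its expected remaining capacity is at most $(1-\alpha)m$. When the item with $r>m$ neighbors arrives, $A$ is a uniformly random $m$-subset of them, given all that the algorithm has seen. So in expectation at most $1-m/r$ of this item goes outside $A$. Items with $r\le m$ send nothing outside $A$. The expected welfare is therefore at most
\[
T+(1-\alpha)m+\sum_{r=m+1}^n\Bigl(1-\frac mr\Bigr)
=T+n-m\Bigl(\alpha+\sum_{r=m+1}^n\frac1r\Bigr).
\]
As $n\to\infty$, the last bracket tends to $1$ and $m/(T+n)$ tends to $e^{\alpha-1}/(1+\alpha)$.
\end{proof}

\begin{remark}\label{rem:gap}
Theorem~4.4 of~\cite{BS} states this bound assuming only $\EE V_i\ge\alpha\,\EE V_i^*(y_j)$. Its proof uses Claim~4.5 there, which fails under that assumption. Take $\alpha=1/4$, with $39$ classes of $4$ agents and one class of $156$. The claim says that out of $43$ items liked by everyone, the large class gets at most $4$ in expectation.

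Run EFTT with $\gamma=1$, with one exception. On these classes, if the first $20$ items are liked by everyone, then after those items switch with probability $1/5$ to a greedy rule that prefers the large class. This algorithm is non-wasteful, and it is $\frac14$-CEF on inputs where the exception does not arise. On the other inputs, class $i$ has some final value $v\ge1/2$ in the run without the switch. For $j\ne i$ we have $V_i^*(y_j)\le2v$ in that run, by Lemma~\ref{lem:div-cef}. In the other run $V_i^*(y_j)\le4\le8v$, since one of the two classes has four agents. Thus $\EE V_i^*(y_j)\le\frac45\cdot2v+\frac15\cdot8v=4\cdot\frac45v\le4\,\EE V_i$. So the algorithm is $\frac14$-CEF on every input, yet the large class gets at least $23/5>4$ of the $43$ items in expectation. This refutes the claim, though not the theorem.
\end{remark}

\section{The Price of Fairness for Indivisible Items}\label{sec:ind}

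\subsection{Hybrid Ranking}

We turn to the formal version of Theorem~\ref{thm:ind-informal}.

\begin{theorem}[{\cite[Theorem 5.1]{BS}}]\label{thm:ind}
Let $\gamma\in[0,1]$. The randomized online algorithm Hybrid Ranking with threshold $\gamma$ is both $\delta(\gamma)$-USW and $\frac{\gamma}{2}$-CEF.
\end{theorem}

Each agent $a$ draws a uniform \emph{rank} $r_a\in(0,1)$ and is called \emph{early} if $r_a<\gamma$. Each item $o$ draws a uniform order $\pi_o$ of the classes. All draws are independent. Item $o$ lists its neighbors as follows, breaking ties by a fixed order of the agents:
\begin{enumerate}
\item first the early neighbors, sorted by the position of their class in $\pi_o$;
\item then the other neighbors, by increasing rank.
\end{enumerate}
On arrival, $o$ takes the first free agent on its list, if there is one. This is the algorithm of~\cite{BS}, since the first class in $\pi_o$ that contains a free early neighbor is uniform among such classes.

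To define the level of $a$, fix all draws except $r_a$. Until $a$ is matched, the run agrees with the run in which $a$ is deleted. So $a$ is matched exactly when some item lists it ahead of what that item gets in the run without $a$, where getting nothing counts as last. Lowering $r_a$ never moves $a$ back in a list. Hence there is a level $\ell_a\in[0,1]$, determined by the other draws, such that $a$ is matched if $r_a<\ell_a$ and unmatched if $r_a>\ell_a$. By independence,
\[
\Pr[a\text{ is matched and }r_a<t]=\EE\min(\ell_a,t).
\]
Thus $F_S(t)$ is the expected number of matched agents in $S$ of rank below $t$, and $F_S(1)$ is the expected value of $S$. Again two lemmas prove the theorem.

\begin{lemma}\label{lem:ind-usw}
Hybrid Ranking is $\delta(\gamma)$-USW.
\end{lemma}

\begin{proof}
Let $t\in[\gamma,1]$, so that the agents of rank below $t$ form a prefix of every list. By Lemma~\ref{lem:welfare}, it is enough to show that each $o\in O_N(t)$ takes an agent of rank below $t$.

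Let $a$ be a neighbor of $o$ with $\ell_a<t$. If given a rank in $(\ell_a,t)$, agent $a$ stays free. So in the run without $a$, item $o$ takes an agent $b$ of rank below $t$.

At every moment, each agent who is free in the run without $a$ is also free in the true run. This follows by induction: if an item takes such an agent in the true run, then that agent is its first free choice in the run without $a$ as well, and is taken in both. Hence $b$ is free when $o$ arrives in the true run, and $o$ takes $b$ or an agent listed before $b$.
\end{proof}

\begin{lemma}\label{lem:ind-cef}
Hybrid Ranking is $\frac{\gamma}{2}$-CEF.
\end{lemma}

\begin{proof}
Assume $\gamma>0$ and fix $i\ne j$. Say that $o$ \emph{claims} $a$ if $o$ takes $a$ when $a$ is made early and all other draws are kept. All early ranks give the same lists, so an agent of level at least $\gamma$ is claimed by exactly one item, and any other agent is unmatched at every rank. We show that every item $o$ satisfies
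\begin{equation}\label{eq:swap}
\Pr[\,o\in O_i(\gamma)\text{ and $o$ goes to class }j\,]\le\Pr[\,o\text{ claims an agent of class }i\,].
\end{equation}

Suppose the event on the left occurs, and let $a\in N_i$ be a neighbor of $o$ with $\ell_a<\gamma$. Making $a$ early does not change the matching, so $o$ still prefers an agent of class $j$ to the free early agent $a$. Therefore $j$ precedes $i$ in $\pi_o$, and no class before $j$ contains a free early neighbor of $o$.

Now exchange $i$ and $j$ in $\pi_o$. Nothing changes before $o$ arrives, whatever the rank of $a$, and no class before $i$ contains a free early neighbor. If class $i$ contains one under the true ranks, then $o$ takes, and so claims, the first of them. Otherwise $o$ claims $a$. The exchange preserves the distribution of the draws, which proves \eqref{eq:swap}.

Summing \eqref{eq:swap} over the items gives $\EE\,y_j(O_i(\gamma))\le f_i(\gamma)$. By \eqref{eq:cover},
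\[
\EE V_i^*(y_j)\le2f_i(\gamma)\le\frac2\gamma F_i(\gamma)\le\frac2\gamma\,\EE V_i.\qedhere
\]
\end{proof}

\section{Discussion \& Open Questions}\label{sec:discuss}

The two algorithms have the same welfare guarantee because they share one property: for $t\ge\gamma$, an item with a neighbor of level below $t$ is fully assigned below $t$. The way the classes share items under the threshold matters only for fairness.

For Hybrid Ranking, the factor $\frac12$ cannot be replaced by a larger constant valid for all $\gamma$. Take one item liked by everyone, a singleton class, and a second class whose size tends to infinity. The singleton gets the item with probability tending to $\gamma/2$, so the CEF ratio tends to $\gamma/(2-\gamma)$.

We leave two questions. (1)~Can another algorithm for indivisible items combine $\delta(\gamma)$-USW with $(1-e^{-\gamma})$-CEF? (2)~Does Theorem~\ref{thm:upper} hold when one assumes only $\EE V_i\ge\alpha\,\EE V_i^*(y_j)$?

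\end{document}
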